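\documentclass[12pt,a4paper]{article}

\usepackage[margin=20mm,nohead]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}

\title{Removing preprocessing from local algorithms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider an optimization problem on bounded-degree graphs in which every vertex has to make its decision after seeing a neighborhood of constant radius.
Cs\'oka proved that telling the vertices the isomorphism type of the whole graph helps them no more than giving them one common random number.
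We give a short, self-contained proof of this theorem in its general form.
We choose an algorithm by least squares, and we test it on a disjoint union of graphs in which the multiplicity of each graph is nearly proportional to the shortfall of the algorithm on it.
\end{abstract}

\section{Introduction}

A local algorithm labels the vertices of a bounded-degree graph, and it computes each label from a neighborhood of constant radius.
The vertices may also carry independent random seeds.
For example, if each vertex picks one of two sides by a coin toss, then we get a cut that contains half of the non-loop edges in expectation.
The study of such algorithms goes back to Angluin \cite{Angluin}, Linial \cite{Linial}, and Naor and Stockmeyer \cite{NaSt}; see \cite{Suomela} for a survey.

Nguyen and Onak \cite{NgOn} used local algorithms to estimate graph parameters by sampling.
For the same purpose, Elek \cite{Elek} let the vertices consult neighborhood statistics of the input.
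The strongest help of this kind is \emph{preprocessing}, where every vertex knows the isomorphism type of the input graph, although not its own position in it.
Cs\'oka \cite{Csoka} proved that preprocessing can be replaced by a public random number, with the same radius and an arbitrarily small loss.
His paper also points to a simplified proof of the basic form of the theorem in the book of Lov\'asz \cite{Lovaszbook}.

In this paper, we prove the general form by a short direct argument.
From \cite{Csoka} we take the idea of running the preprocessed algorithm with a fixed graph in place of the true input, and then mixing the resulting algorithms.
The difficulty is to show that a single mixture is good for all inputs, and this is the step we simplify.
Given finitely many inputs, we take the mixture that minimizes the sum of its squared shortfalls on them.
If some shortfall were positive, then the algorithm prepared for a suitable disjoint union of these inputs would improve the mixture.
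Compactness then takes us from finitely many inputs to all of them.
We use only elementary calculus and compactness in $\R^n$.

\section{Model and results}\label{model}

We use the model of \cite{Csoka}.
A \textbf{graph} is nonempty and finite, it may have loops and parallel edges, and its degrees are at most a fixed constant.
Graphs are considered up to isomorphism.
We write $|G|$ for the number of vertices, and $G\cup G'$ for the disjoint union.
The $r$-neighborhood $B_r(G,x)$ is the subgraph induced by the vertices within distance $r$ of $x$, with root $x$.
For a family $\F$ of graphs, $\F_r$ is the set of $r$-neighborhoods that occur in its members.
This set is finite because of the degree bound.

A \textbf{local choice problem} $(\F,C,\delta,\A,v)$ consists of
\begin{itemize}
\item a nonempty family $\F$ of graphs that is closed under disjoint union;
\item a set $C$ of labels and a positive integer $\delta$;
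\item a set $\A$ of pairs $(H,c)$ with $H\in\F_\delta$ and $c:V(H)\to C$;
\item a function $v:C\to(-\infty,M]$, where $M\in\R$.
\end{itemize}
The set $C$ may be infinite, and $v$ may be unbounded from below.
A \textbf{choice} $c:V(G)\to C$ is \textbf{allowed at $x$} if $B_\delta(G,x)$, together with the restriction of $c$, belongs to $\A$.
It is \textbf{allowed} if this holds at every vertex.
We put
\[
\bar v(G,c)=\frac1{|G|}\sum_{x\in V(G)}v\big(c(x)\big),
\qquad
v^*(G)=\sup\big\{\bar v(G,c)\mid c\text{ is allowed}\big\}.
\]

The vertices receive independent seeds with an arbitrary fixed distribution $D$.
Independently of the seeds, a public number $g$ is drawn uniformly from $[0,1]$.

\begin{Def}
A \textbf{mixed random local algorithm} (\textbf{MRLA}) of radius $r$ computes $c(x)$ from $g$ and from the isomorphism type of $B_r(G,x)$ with its seeds.
A \textbf{preprocessed} one (\textbf{PMRLA}) may use the isomorphism type of $G$ as well.
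An algorithm is \textbf{correct} if its output is allowed for every $G\in\F$ and for all values of the seeds and of $g$.
\end{Def}

Let $\val(G,l)\in[-\infty,M]$ be the expectation of $\bar v(G,c)$, where $c$ is the output of the algorithm $l$ on $G$.
(As usual, algorithms are assumed to be measurable.)
The problem is \textbf{approximable} in a class of algorithms if, for every $\eps>0$, the class contains a correct $l$ with $\val(G,l)\ge v^*(G)-\eps$ for all $G\in\F$.

\begin{Theorem}[{\cite[Theorem 1]{Csoka}}]\label{main}
Every local choice problem that is approximable in PMRLA is approximable in MRLA.
\end{Theorem}

In Section~\ref{sec:gen}, we state and prove two more general forms of this theorem.
In Section~\ref{sec:rel}, we compare the proof with earlier arguments.

\section{Proof of the main results}\label{sec:gen}

\begin{Theorem}\label{general}
Let $b:\R\to\R$ be concave, and let $l$ be a correct PMRLA of radius $r$ with $\val(G,l)\ge b\big(v^*(G)\big)$ for all $G\in\F$.
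Then for every $\eps>0$, there is a correct MRLA $l'$, with the same radius and the same seed distribution, such that $\val(G,l')>b\big(v^*(G)\big)-\eps$ for all $G\in\F$.
\end{Theorem}

This is \cite[Theorem 3]{Csoka}, except that we do not need $b$ to be increasing.
Note that $v^*(G)$ is finite, since $l$ produces an allowed choice.
If $D$ is concentrated on one point, then we get the corresponding statement for algorithms without seeds.

There is also a version for \textbf{unimodular random graphs} (URGs), that is, involution invariant distributions $\sigma$ on connected rooted countable graphs with the given degree bound; see \cite{Lovaszbook}.
Here a choice is an involution invariant random labeling of $\sigma$.
It is allowed if it is almost surely allowed at the root, and its value is the expectation of $v$ at the root.
A preprocessed algorithm may depend on $\sigma$.

\begin{Theorem}\label{generaluni}
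Let $\F$ be a convex set of URGs, and let $\beta:\F\to\R$ be concave.
Let $l$ be a correct PMRLA of radius $r$ with $\val(\sigma,l)\ge\beta(\sigma)$ for all $\sigma\in\F$.
Then for every $\eps>0$, there is a correct MRLA $l'$, with the same radius and the same seed distribution, such that $\val(\sigma,l')>\beta(\sigma)-\eps$ for all $\sigma\in\F$.
\end{Theorem}

The optimum $v^*$ is concave in $\sigma$, because a mixture of allowed choices is an allowed choice on the mixture of the URGs.
So if $v^*$ is finite and $b$ is increasing and concave, then we may take $\beta=b\circ v^*$.
This gives \cite[Theorem 4]{Csoka}.

\subsection{Proof of Theorems~\ref{main} and \ref{general}}\label{sec:proof}

We pass to nonnegative costs: a vertex with label $c$ pays $M-v(c)$.
For an MRLA $a$ of radius $r$ and for $H\in\F_r$, let $p_a(H)\in[0,\infty]$ be the expected payment of a vertex whose $r$-neighborhood is $H$.
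Let $n_G(H)$ be the number of such vertices in $G$.
We regard $p_a$ and $n_G$ as vectors indexed by $\F_r$.
With the convention $0\cdot\infty=0$, the expected total payment on $G$ is
\begin{equation}\label{cost}
n_G\cdot p_a=|G|\big(M-\val(G,a)\big).
\end{equation}
Define the \textbf{budget} of $G$ as $t_G=|G|\big(M-b(v^*(G))\big)$.
The hypothesis says that on every $G\in\F$, the expected total payment of $l$ is at most $t_G$.
In particular, $t_G\ge0$.
Since $v^*(G\cup G')$ is the average of $v^*(G)$ and $v^*(G')$ with weights $|G|$ and $|G'|$, and $b$ is concave, we have
\begin{equation}\label{union}
n_{G\cup G'}=n_G+n_{G'},\qquad t_{G\cup G'}\le t_G+t_{G'}.
\end{equation}

Let $P\subseteq[0,\infty)^{\F_r}$ be the set of finite vectors $p_a$, where $a$ is a correct MRLA of radius $r$.
This set is convex.
Indeed, given $a$, $a'$ and $0<\lambda<1$, let all vertices run $a$ with public number $g/\lambda$ if $g\le\lambda$, and $a'$ with public number $(g-\lambda)/(1-\lambda)$ otherwise.
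This algorithm is correct, and its vector is $\lambda p_a+(1-\lambda)p_{a'}$.

Finally, fix a graph $T\in\F$ in which every element of $\F_{r+\delta}$ occurs; a finite union of members of $\F$ will do.
All coordinates of $n_T$ are positive.

\begin{Lemma}\label{freeze}
Let $G_1=T$ and $G_2,\dots,G_k\in\F$, and let $m_1,\dots,m_k$ be positive integers.
Then some $q\in P$ satisfies $\sum_i m_i\,n_{G_i}\cdot q\le\sum_i m_i\,t_{G_i}$.
\end{Lemma}

\begin{proof}
Let $U\in\F$ be the union of $m_i$ copies of $G_i$ for $i=1,\dots,k$.
Let $a$ be the MRLA that, on any input, runs $l$ with the claim that the input is $U$.
It is well defined, since every element of $\F_r$ occurs in $U$.

Whether the output of $a$ is allowed at a vertex depends only on $g$ and on the seeded $(r+\delta)$-neighborhood of the vertex.
Every such seeded neighborhood can be reproduced in the copy of $T$ in $U$.
There $a$ agrees with the correct algorithm $l$, so $a$ is correct.

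As $a$ agrees with $l$ on $U$, we also have $n_U\cdot p_a\le t_U$.
All coordinates of $n_U$ are positive, so $p_a$ is finite.
By \eqref{union}, we can take $q=p_a$.
\end{proof}

\begin{Lemma}\label{squares}
The closure $\overline P$ contains a vector $p$ with $n_G\cdot p\le t_G$ for all $G\in\F$.
\end{Lemma}

\begin{proof}
The sets $\{p\in\overline P\mid n_G\cdot p\le t_G\}$ are closed, and the one belonging to $T$ is compact.
So it is enough to satisfy the inequalities of finitely many graphs $G_1=T,G_2,\dots,G_k$.
Write $n_i=n_{G_i}$, $t_i=t_{G_i}$ and $y_+=\max(y,0)$, and consider the continuously differentiable function
\[
f(p)=\sum_{i=1}^k\big((n_i\cdot p-t_i)_+\big)^2.
\]
Its first term tends to infinity as $p$ tends to infinity in the nonnegative orthant.
Hence $f$ attains its minimum over $\overline P$, which is nonempty by Lemma~\ref{freeze}.
Let $p$ be a minimum point, and let $e_i=(n_i\cdot p-t_i)_+$.
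We show that every $e_i$ is zero.

For $q\in P$, the segment from $p$ to $q$ lies in $\overline P$.
So the derivative of $f$ at $p$ in the direction $q-p$, which is $2\sum_i e_i\,n_i\cdot(q-p)$, is nonnegative.
That is,
\begin{equation}\label{first}
\sum_i e_i\,n_i\cdot q\ \ge\ \sum_i e_i\,n_i\cdot p\ =\ \sum_i e_it_i+\sum_i e_i^2
\qquad\text{for all }q\in P.
\end{equation}
Given $N>0$, let $q$ be the vector provided by Lemma~\ref{freeze} for $m_i=\lfloor Ne_i\rfloor+1$.
Since $Ne_i\le m_i\le Ne_i+1$, $n_i\cdot q\ge0$ and $t_i\ge0$, we get
\[
N\sum_i e_it_i+N\sum_i e_i^2
\ \overset{\eqref{first}}{\le}\ \sum_i m_i\,n_i\cdot q
\ \le\ \sum_i m_it_i
\ \le\ N\sum_i e_it_i+\sum_i t_i.
\]
Thus $N\sum_i e_i^2\le\sum_i t_i$ for every $N$, and so $e_1=\dots=e_k=0$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{general}}}]
Take $p$ from Lemma~\ref{squares}.
As $p\in\overline P$, there is a correct MRLA $l'$ of radius $r$ with $p_{l'}(H)<p(H)+\eps$ for all $H\in\F_r$.
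Then $n_G\cdot p_{l'}<t_G+\eps|G|$ for all $G\in\F$.
By \eqref{cost}, this means that $\val(G,l')>b\big(v^*(G)\big)-\eps$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{main}}}]
Apply Theorem~\ref{general} to a PMRLA with error at most $\eps/2$, using $b(x)=x-\eps/2$ and $\eps/2$ in place of $\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{generaluni}}

Now $\F_r$ is the set of $r$-neighborhoods that appear at the root with positive probability under some member of $\F$.
By involution invariance, the $r$-neighborhoods of all vertices belong to $\F_r$ almost surely.
Let $n_\sigma$ be the distribution of the $r$-neighborhood of the root, and put $t_\sigma=M-\beta(\sigma)\ge0$ and $|\sigma|=1$.
Then \eqref{cost} holds, and $P$ is convex as before.
Let $T\in\F$ be an average of finitely many members of $\F$ that gives positive probability to every element of $\F_{r+\delta}$.

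In the proof of Lemma~\ref{freeze}, for URGs $\sigma_1=T,\sigma_2,\dots,\sigma_k$, we take $U=\frac1m\sum_i m_i\sigma_i$, where $m=\sum_i m_i$.
In place of \eqref{union}, we use $m\,n_U=\sum_i m_in_{\sigma_i}$ and $m\,t_U\le\sum_i m_it_{\sigma_i}$; the latter follows from the concavity of $\beta$.
To see that $a$ is correct, condition on the $(r+\delta)$-neighborhood of the root being $H\in\F_{r+\delta}$.
The conditional probability that the output of $a$ is not allowed at the root depends only on $H$.
It is zero, because $H$ has positive probability under $U$, where $a$ agrees with $l$.

Lemma~\ref{squares} and the proof of Theorem~\ref{general} now apply without change, with $\beta$ in place of $b\circ v^*$. \qed

\section{The relation to earlier arguments}\label{sec:rel}

The linearity \eqref{cost}, the graph $T$, the algorithm $a$ of Lemma~\ref{freeze}, and the use of $g$ for mixing all come from Cs\'oka \cite{Csoka}.
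His proof continues in the closure of the set of neighborhood distributions.
It defines an upper envelope of $v^*$ on this set and argues that the envelope is concave and continuous.
It then approximates each point of the set by a graph, with error estimates for the envelope, for $b$ and for the algorithm.
Finally, it combines the algorithms by means of three lemmas on convex functions.

Lemma~\ref{squares} replaces all of these steps.
We take the closure on the side of the algorithms, so $v^*$ is only ever evaluated on actual graphs, and no envelope or continuity statement is needed.
The only approximation of weights by graphs is the rounding of $Ne_i$.
Rounding \emph{upward} keeps a copy of $T$ in the union, which gives correctness.
It also makes a bound on $q$ unnecessary, so valuations that are unbounded from below need no separate estimate.

We did not have the text of Lov\'asz's proof \cite{Lovaszbook} at hand, so our comparison with it relies on memory.
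As we recall it, that proof treats bounded valuations, and it keeps both the envelope on the set of neighborhood distributions and the step of combining linear functions on this set.

Lemma~\ref{squares} is a statement of minimax type, in the spirit of Yao's principle \cite{Yao}, and its tools are classical.
The reduction to finitely many inequalities by compactness is standard in minimax theory; see Fan \cite{Fan}.
The sum of squared positive parts was used as a potential for games by Brown and von Neumann \cite{BvN}, and the same nearest-point idea underlies Blackwell's approachability theorem \cite{Blackwell}.
Our contribution is to apply it directly to the cost vectors of local algorithms, with the shortfalls serving as multiplicities in a disjoint union.

\end{document}
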